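\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof that positive representations\\ have proper affine deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\ival}[2]{(\!(#1,#2)\!)}
\renewcommand{\vec}{\mathbf}

\begin{document}

\maketitle

\begin{abstract}
Burelle and \v{Z}ager Korenjak showed that each positive Anosov representation of a nonabelian free group into $\SO(2n,2n-1)$ is the linear part of a proper affine action on $\bR^{4n-1}$. We give a short proof which starts from the definition of positivity and rests on the three-term Pl\"ucker relation. It applies to all their strip cocycles along filling arc systems, and also to surfaces with cusps.
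\end{abstract}

\section{Introduction}

Complete affine manifolds are the quotients of $\bR^d$ by free and proper affine actions of discrete groups. Such an action has the form $\vec v\mapsto\rho(\gamma)\vec v+u(\gamma)$, where $\rho$ is a linear representation and $u$ is a cocycle. One then says that $u$ is a \emph{proper affine deformation} of $\rho$. A basic problem is to decide which representations have one.

Answering a question of Milnor \cite{Milnor}, Margulis \cite{Margulis} found proper affine actions of nonabelian free groups on $\bR^3$. Drumm \cite{Drumm} showed that every finitely generated free discrete subgroup of $\SO(2,1)$ occurs as a linear part. In the convex cocompact case, Danciger--Gu\'eritaud--Kassel \cite{DGK} described all the proper deformations by means of infinitesimal strips inserted along arcs of a hyperbolic surface.

In higher dimensions, proper actions of free groups with linear part in $\SO(2n,2n-1)$ were built by Abels--Margulis--Soifer \cite{AMS} and Smilga \cite{Smilga} under strong contraction hypotheses, and by \v{Z}ager Korenjak \cite{Zager} for convex cocompact Fuchsian linear parts. Burelle and \v{Z}ager Korenjak then treated the representations which are positive in the sense of Fock and Goncharov \cite{FG}. Our purpose is to give a short proof of their theorem.

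\begin{thm}[{\cite[Theorem 1.1]{BZ}}]\label{thm:main}
Every positive Anosov representation into $\SO(2n,2n-1)$ of the fundamental group of a closed surface with at least one puncture has a proper affine deformation.\footnote{As in \cite{BZ}, the group is understood to be nonabelian. The cyclic case is immediate: any $g\in\SO(2n,2n-1)$ has $1$ as an eigenvalue, and a translational part outside the image of $g-1$ gives a proper action.}
\end{thm}

Two proofs appear in \cite{BZ}. The first estimates Margulis invariants using totally positive matrices, and then invokes the Anosov property and the properness criterion of Goldman--Labourie--Margulis and Ghosh--Treib \cite{GLM,GT}. The second develops crooked halfspaces from the work of Burelle--Treib \cite{BT} and tiles affine space with them. The proof below needs none of these tools, nor continuity of the boundary map. Beyond linear algebra, it uses only elementary facts about hyperbolic surfaces. We obtain Theorem \ref{thm:main} from the following statement, whose terms are defined in Sections \ref{sec:flags} and \ref{sec:cocycles}.

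\begin{thm}\label{thm:proper}
Let $\Gamma<\PSL(2,\bR)$ be a discrete nonabelian free group of finite rank, possibly with parabolic elements, and let $\mA$ be a filling arc system on $\bH^2/\Gamma$. Suppose that $\rho:\Gamma\to\SO(2n,2n-1)$ has a positive equivariant map defined on the endpoints of the lifts of $\mA$. Then every associated strip cocycle is a proper affine deformation of $\rho$.
\end{thm}

For convex cocompact $\Gamma$ this gives \cite[Theorem 4.11]{BZ}. When $\Gamma$ is a lattice, it shows that a positive equivariant map on the parabolic points suffices for a proper deformation to exist. The representation may then have unipotent elements, so that the criteria of \cite{GLM,GT} do not apply. For $n=1$ this case is covered by Drumm's theorem; for $n>1$ we know of no earlier proof. We do not reprove the separate result of \cite{BZ} on crooked fundamental domains and the topology of the quotient.

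The idea is to find, for each $\gamma$, a vector $\nu$ such that $\nu$ and $\rho(\gamma)^{-1}\nu$ are bounded independently of $\gamma$, while $\nu\cdot u(\gamma)$ is large. The identity
\begin{equation}\label{eq:idea}
\nu\cdot u(\gamma)=\nu\cdot\big(\rho(\gamma)\vec v+u(\gamma)\big)-\big(\rho(\gamma)^{-1}\nu\big)\cdot\vec v
\end{equation}
then prevents $\vec v$ and its image from both lying in a given compact set. We take for $\nu$ the neutral vector of two boundary points, one beyond each end of the chain of arcs crossed by $\gamma$.

Several ingredients come from earlier work. The cocycles are those of \cite{BZ}, which extend the strips of \cite{DGK}, and neutral vectors go back to \cite{Margulis,GLM}. The sign in Lemma \ref{lem:neutral} and the monotonicity in the proof of Lemma \ref{lem:upper} are versions of \cite[Lemmas 4.8 and 4.10]{BZ}, proved here from scratch. A linear functional is also summed along a chain of arcs in the tiling argument of \cite[Section 5]{BZ}, and properness is derived from a two-point inequality in \cite{DGKCoxeter}. Lemma \ref{lem:det} is a standard property of positive flags, and the Pl\"ucker relation is the one behind the flips of \cite{FG}. Our contribution is to bound $\nu$ at both ends of the chain so that \eqref{eq:idea} can be used directly, to obtain the lower bound from a spanning argument, and to derive both bounds from that one relation.

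Section \ref{sec:flags} recalls positivity and proves two facts about determinants. Section \ref{sec:cocycles} defines the cocycles. Section \ref{sec:proper} contains the two bounds and the proofs of the theorems.

\section{Positive flags}\label{sec:flags}

Put $m=2n-1$ and $d=2m+1=4n-1$. Let $V$ be $\bR^d$ with its usual orientation and a symmetric bilinear form $\cdot$ having $m+1$ positive and $m$ negative squares. We identify $\bigwedge^dV$ with $\bR$ by the determinant, and fix a norm with $|\vec v\cdot\vec w|\le\|\vec v\|\,\|\vec w\|$.

A tuple of distinct points of the circle $\partial_\infty\bH^2$ is \emph{cyclically ordered} if one meets its points in that order on going once around counterclockwise. We write $\ival{x}{y}$ for the open counterclockwise interval from $x$ to $y$.

\begin{defn}
An \emph{oriented isotropic flag} $F$ is a chain of oriented subspaces $F^{(0)}\subset\dots\subset F^{(d)}=V$ with $\dim F^{(k)}=k$ and $(F^{(k)})^\perp=F^{(d-k)}$, where $F^{(d)}$ has the orientation of $V$. Let $\Flag^+(V)$ be the set of these flags. A triple $(F,G,H)$ is \emph{positive} if $F^{(i)}\oplus G^{(j)}\oplus H^{(k)}=V$ as oriented spaces whenever $i,j,k\geq0$ and $i+j+k=d$.
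\end{defn}

In \cite{BZ} the orientations of an isotropic flag must satisfy a further condition, which we will not need.

\begin{defn}
For $X\subset\partial_\infty\bH^2$, a map $\xi:X\to\Flag^+(V)$ is \emph{positive} if it takes cyclically ordered triples to positive triples. Following \cite{BZ}, a representation $\rho:\Gamma\to\SO(2n,2n-1)$ of a free convex cocompact group $\Gamma<\PSL(2,\bR)$ is \emph{positive Anosov} if there is a positive $\rho$-equivariant map on the limit set $\Lambda_\Gamma$.
\end{defn}

Fix a positive map $\xi$ on an infinite set $X$. For each $x\in X$, choose vectors $\vec e_1(x),\dots,\vec e_d(x)$ whose first $k$ form a positive basis of $\xi(x)^{(k)}$ for every $k$, and write
\[
x^k=\vec e_1(x)\wedge\dots\wedge\vec e_k(x),\qquad x^0=1.
\]
In particular $x^1$ is a positive vector of the line $\xi(x)^{(1)}$. The subspace $\xi(x)^{(m)}$ is isotropic with orthogonal $\xi(x)^{(m+1)}$, so the form is positive definite on the line $\xi(x)^{(m+1)}/\xi(x)^{(m)}$. We may therefore assume that $\vec e_{m+1}(x)\cdot\vec e_{m+1}(x)=1$.

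\begin{lem}[Pl\"ucker relation]\label{lem:plucker}
Let $x_1,\dots,x_r\in X$ with $r\ge4$, and let $l_1,\dots,l_r\ge0$ be integers with sum $d-2$. For $1\le i<j\le4$, let $[ij]$ be the number obtained from $\Omega=x_1^{l_1}\wedge\dots\wedge x_r^{l_r}$ by raising the exponents $l_i$ and $l_j$ by one. Then
\[
[13][24]=[12][34]+[14][23].
\]
\end{lem}

\begin{proof}
Set $\vec w_i=(-1)^{l_{i+1}+\dots+l_r}\,\vec e_{l_i+1}(x_i)$. Moving the two new vectors to the end of the product gives $[ij]=\Omega\wedge\vec w_i\wedge\vec w_j$. If $\Omega=0$, all terms vanish. Otherwise the $[ij]$ are the $2\times2$ determinants of four vectors in a plane, namely the quotient of $V$ by the span of the factors of $\Omega$. The identity is the usual relation among these determinants.
\end{proof}

\begin{lem}\label{lem:det}
If $x_1,\dots,x_r\in X$ are cyclically ordered and $k_1,\dots,k_r\ge0$ have sum $d$, then $x_1^{k_1}\wedge\dots\wedge x_r^{k_r}>0$. In particular, $z_1^1,\dots,z_d^1$ is a basis of $V$ for any distinct $z_1,\dots,z_d\in X$.
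\end{lem}

\begin{proof}
For $r\le3$ this is the definition of positivity. For $r\ge4$, we use induction on $r$ and then on $k_2+k_4$. If $k_2$ or $k_4$ is zero, omit the corresponding point. If not, lower both by one and apply Lemma \ref{lem:plucker}. Our determinant is $[24]$. The other five have a smaller value of $k_2+k_4$ and are thus positive, so $[24]>0$.
\end{proof}

\section{Constructing the cocycles}\label{sec:cocycles}

In this section we recall the cocycles of \cite[Definition 3.1]{BZ}, allowing the arcs to end in cusps.

Let $\Gamma$ be as in Theorem \ref{thm:proper}. A \emph{filling arc system} $\mA$ is a finite set of disjoint properly embedded geodesic lines in $\bH^2/\Gamma$, each meeting the interior of the convex core, which cut the surface into disks. An ideal triangulation of a finite-area surface is an example. The lifts of the arcs cut $\bH^2$ into tiles. The dual graph $T$, with a vertex for each tile and an edge for each lift, is a locally finite tree. The group $\Gamma$ acts freely on its vertices and edges, with finitely many orbits.

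Let $X\subset\partial_\infty\bH^2$ be the set of endpoints of the lifts; different lifts may share an endpoint. An oriented edge $a$ of $T$ is a lift together with a direction of crossing, and $\bar a$ denotes the reversed edge. Let $a^+$ be the endpoint on the left as one crosses, and $a^-$ the one on the right. The points of $\ival{a^-}{a^+}$ are \emph{ahead of} $a$, and those of $\ival{a^+}{a^-}$ are \emph{behind} $a$. We will use two observations.

\begin{enumerate}
\item[(A)] Infinitely many points of $X$ lie behind each $a$. Indeed, $\ival{a^+}{a^-}$ meets $\Lambda_\Gamma$, which has no isolated point and lies in the closure of the invariant set $X$.
\item[(B)] Let $a_1,\dots,a_k$ be a \emph{reduced} path in $T$, that is, one without backtracking. The intervals ahead of the $a_i$ decrease strictly, and those behind them increase. Thus $a_{i+1}$ has an endpoint ahead of $a_i$, whereas $a_1,\dots,a_i$ have none. Hence the $k$ arcs have more than $k$ distinct endpoints.
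\end{enumerate}

Now let $\xi:X\to\Flag^+(V)$ be positive and $\rho$-equivariant. Choose positive vectors $\vec v_a^\pm\in\xi(a^\pm)^{(1)}$ for all oriented edges $a$, in such a way that
\[
\vec v^\pm_{\gamma a}=\rho(\gamma)\vec v^\pm_a
\qquad\text{and}\qquad
\vec v_{\bar a}^\pm=\vec v_a^\mp .
\]
Since $\Gamma$ acts freely on unoriented edges, the vectors can be chosen at will on one edge of each orbit. Fix a vertex $t_0$ of $T$.

\begin{defn}
The \emph{strip cocycle} associated to these choices is
\[
u(\gamma)=\sum_{i=1}^k\big(\vec v_{a_i}^+-\vec v_{a_i}^-\big),
\]
where $a_1,\dots,a_k$ is any edge path from $t_0$ to $\gamma t_0$.
\end{defn}

The sum is independent of the path, because the terms of $a$ and $\bar a$ cancel. Following a path from $t_0$ to $\gamma t_0$ by the $\gamma$-translate of a path from $t_0$ to $\eta t_0$ gives the cocycle identity $u(\gamma\eta)=u(\gamma)+\rho(\gamma)u(\eta)$.

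\section{Neutral vectors and properness}\label{sec:proper}

We keep the notation of Section \ref{sec:cocycles}. After defining neutral vectors, we bound their size from above (Lemma \ref{lem:upper}) and their pairing with the cocycle from below (Lemma \ref{lem:lower}).

\begin{defn}
For distinct $p,q\in X$, the \emph{neutral vector} $\nu(p,q)\in V$ is given by
\begin{equation}\label{eq:nu}
\nu(p,q)\cdot\vec v=\frac{p^m\wedge\vec v\wedge q^m}{p^{m+1}\wedge q^m}\qquad\text{for all }\vec v\in V.
\end{equation}
The denominator is positive by Lemma \ref{lem:det}.
\end{defn}

\begin{lem}\label{lem:neutral}
The neutral vector satisfies
\[
\nu(p,q)\cdot\nu(p,q)=1,\qquad \nu(q,p)=-\nu(p,q),\qquad \nu(\gamma p,\gamma q)=\rho(\gamma)\nu(p,q).
\]
For $z\in X$, the product $\nu(p,q)\cdot z^1$ is positive if $z\in\ival{p}{q}$ and negative if $z\in\ival{q}{p}$.
\end{lem}

\begin{proof}
By \eqref{eq:nu}, the vector $\nu=\nu(p,q)$ is orthogonal to the hyperplane $\xi(p)^{(m)}\oplus\xi(q)^{(m)}$. In particular it lies in $\xi(p)^{(m+1)}$, so it equals $t\,\vec e_{m+1}(p)$ modulo $\xi(p)^{(m)}$ for some $t$. Taking $\vec v=\vec e_{m+1}(p)$ in \eqref{eq:nu} gives $t=1$, and so $\nu\cdot\nu=1$. Taking $\vec v=\nu$ then gives $p^m\wedge\nu\wedge q^m>0$.

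Thus $\nu$ is the unique unit normal to this hyperplane with $p^m\wedge\nu\wedge q^m>0$. This description is equivariant. Since $m$ is odd, $q^m\wedge\nu\wedge p^m=-p^m\wedge\nu\wedge q^m$, so $\nu(q,p)=-\nu$. Finally, $p^m\wedge z^1\wedge q^m>0$ for $z\in\ival{p}{q}$, and the other sign follows by exchanging $p$ and $q$.
\end{proof}

\begin{lem}\label{lem:upper}
For each oriented edge $a$ there is a point $q_a\in X$ behind $a$ such that $\nu(p,q_a)$ stays bounded as $p$ ranges over the points of $X$ ahead of $a$.
\end{lem}

\begin{proof}
We first show that if $q,z,p,x\in X$ are cyclically ordered, then
\begin{equation}\label{eq:monotone}
0<\nu(q,p)\cdot z^1<\nu(q,x)\cdot z^1.
\end{equation}
For $0\le j\le m$, put
\[
R_j=\frac{q^m\wedge z^1\wedge p^j\wedge x^{m-j}}{q^{m+1}\wedge p^j\wedge x^{m-j}}.
\]
For $j\ge1$, apply Lemma \ref{lem:plucker} to $q,z,p,x$ with exponents $m,\,0,\,j-1,\,m-j$. All six determinants are positive by Lemma \ref{lem:det}, so $[13][24]>[14][23]$, and
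\[
0<R_j=\frac{[23]}{[13]}<\frac{[24]}{[14]}=R_{j-1}.
\]
Hence $0<R_m<R_0$, which is \eqref{eq:monotone}.

By (A), we can pick points $q_a,z_1,\dots,z_d$ of $X$, in this order, in the interval $\ival{a^+}{a^-}$. If $p$ is ahead of $a$, then $q_a,z_i,p,a^+$ are cyclically ordered, so
\[
|\nu(p,q_a)\cdot z_i^1|<\nu(q_a,a^+)\cdot z_i^1\qquad(1\le i\le d).
\]
The right side does not depend on $p$, and the $z_i^1$ form a basis of $V$.
\end{proof}

\begin{lem}\label{lem:lower}
There is $c>0$ with the following property. If $a_1,\dots,a_k$ is a reduced path in $T$, if $p\in X$ is ahead of $a_k$, and if $q\in X$ is behind $a_1$, then
\[
\nu(p,q)\cdot\sum_{i=1}^k\big(\vec v_{a_i}^+-\vec v_{a_i}^-\big)\ \ge\ c\,\lfloor k/d\rfloor .
\]
\end{lem}

\begin{proof}
Let $\sigma$ be a reduced path with $d$ edges. By (B) and Lemma \ref{lem:det}, the vectors $\vec v_a^\pm$ for $a\in\sigma$ span $V$. Therefore
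\[
N_\sigma(\vec y)=\sum_{a\in\sigma}\big(|\vec y\cdot\vec v_a^+|+|\vec y\cdot\vec v_a^-|\big)
\]
is a norm on $V$, and it has a positive minimum $c_\sigma$ on the closed set $\{\vec y\cdot\vec y=1\}$. This set is $\rho(\Gamma)$-invariant, so $c_{\gamma\sigma}=c_\sigma$. There are finitely many orbits of such paths, and we put $c=\min_\sigma c_\sigma>0$.

Now let $\nu=\nu(p,q)$. By (B), the points $p,a_i^+,q,a_i^-$ are cyclically ordered for every $i$. Lemma \ref{lem:neutral} gives $\nu\cdot\nu=1$ and
\[
\nu\cdot\big(\vec v_{a_i}^+-\vec v_{a_i}^-\big)=|\nu\cdot\vec v_{a_i}^+|+|\nu\cdot\vec v_{a_i}^-|.
\]
So every term is positive, and each block $\sigma$ of $d$ consecutive edges contributes $N_\sigma(\nu)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Apply Lemma \ref{lem:upper} to each of the finitely many oriented edges leaving $t_0$, and let $C$ be a common bound for the norms.

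Let $\gamma\ne1$, and let $a_1,\dots,a_k$ be the reduced path from $t_0$ to $\gamma t_0$. The edges $a=a_1$ and $b=\gamma^{-1}\bar a_k$ both leave $t_0$. Put
\[
q=q_a,\qquad p=\gamma q_b,\qquad \nu=\nu(p,q).
\]
Then $q$ is behind $a_1$ and $p$ is ahead of $a_k$. By (B), $p$ is ahead of $a$, so $\|\nu\|\le C$. Likewise $q$ is behind $a_k$, so $\gamma^{-1}q$ is ahead of $b$, and
\[
\|\rho(\gamma)^{-1}\nu\|=\|\nu(\gamma^{-1}q,q_b)\|\le C.
\]
Lemma \ref{lem:lower} and the identity \eqref{eq:idea} now give, for every $\vec v\in V$,
\[
c\,\lfloor k/d\rfloor\ \le\ \nu\cdot u(\gamma)\ \le\ C\big(\|\rho(\gamma)\vec v+u(\gamma)\|+\|\vec v\|\big).
\]
If the ball of radius $R$ about the origin meets its image under the affine action of $\gamma$, the distance $k$ from $t_0$ to $\gamma t_0$ therefore satisfies $\lfloor k/d\rfloor\le 2CR/c$. As $T$ is locally finite and $\Gamma$ acts freely on it, only finitely many $\gamma$ qualify. The action is proper.
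\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be convex cocompact, and let $\xi:\Lambda_\Gamma\to\Flag^+(V)$ be positive and $\rho$-equivariant. The convex core $\Sigma$ of $\bH^2/\Gamma$ is a compact oriented surface with nonempty boundary and negative Euler characteristic. Give its interior a complete hyperbolic metric of finite area. This realizes the same abstract group as a lattice $\Gamma'<\PSL(2,\bR)$.

The boundary components of the universal cover $\widetilde\Sigma$ correspond equivariantly to the gaps of $\Lambda_\Gamma$, that is, the components of $\partial_\infty\bH^2\smallsetminus\Lambda_\Gamma$. They also correspond equivariantly to the parabolic points of $\Gamma'$. The two cyclic orders agree, since both can be read from an embedded tripod joining three boundary components in $\widetilde\Sigma$. Send each parabolic point to $\xi(x)$, where $\ival{x}{y}$ is the corresponding gap. This is a positive $\rho$-equivariant map on the parabolic points of $\Gamma'$. Theorem \ref{thm:proper}, applied to an ideal triangulation of $\bH^2/\Gamma'$, provides a proper affine deformation of $\rho$.
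\end{proof}

\begin{thebibliography}{DGK20}

\bibitem[AMS02]{AMS}
H.~Abels, G.~Margulis and G.~Soifer, \emph{On the Zariski closure of the linear part of a properly discontinuous group of affine transformations}, J. Differential Geom. 60 (2002), 315--344.

\bibitem[BT22]{BT}
J.-P.~Burelle and N.~Treib, \emph{Schottky presentations of positive representations}, Math. Ann. 382 (2022); arXiv:1807.05286.

\bibitem[B\v{Z}24]{BZ}
J.-P.~Burelle and N.~\v{Z}ager Korenjak, \emph{Proper affine deformations of positive representations}, arXiv:2405.14658.

\bibitem[DGK16]{DGK}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Margulis spacetimes via the arc complex}, Invent. Math. 204 (2016), 133--193.

\bibitem[DGK20]{DGKCoxeter}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Proper affine actions for right-angled Coxeter groups}, Duke Math. J. 169 (2020), 2231--2280.

\bibitem[Dru93]{Drumm}
T.~Drumm, \emph{Linear holonomy of Margulis space-times}, J. Differential Geom. 38 (1993), 679--690.

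\bibitem[FG06]{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.

\bibitem[GT23]{GT}
S.~Ghosh and N.~Treib, \emph{Affine Anosov representations and proper actions}, Int. Math. Res. Not. (2023); arXiv:1711.09712.

\bibitem[GLM09]{GLM}
W.~Goldman, F.~Labourie and G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009), 1051--1083.

\bibitem[Mar83]{Margulis}
G.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR 272 (1983), 785--788.

\bibitem[Mil77]{Milnor}
J.~Milnor, \emph{On fundamental groups of complete affinely flat manifolds}, Adv. Math. 25 (1977), 178--187.

\bibitem[Smi14]{Smilga}
I.~Smilga, \emph{Fundamental domains for properly discontinuous affine groups}, Geom. Dedicata 171 (2014), 203--229.

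\bibitem[\v{Z}ag22]{Zager}
N.~\v{Z}ager Korenjak, \emph{Constructing proper affine actions via higher strip deformations}, arXiv:2205.14712.

\end{thebibliography}

\end{document}
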